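\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,textwidth=14cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Oe}{\Omega^{\eps}}
\newcommand{\Ge}{\Gamma^{\eps}}
\newcommand{\Le}{L^{\eps}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Classification of the effective wall laws of thin perforated layers with Navier slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

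\begin{document}
\maketitle

\begin{abstract}
We consider Stokes flow in a smooth three-dimensional domain, one wall of which is coated with a rigid perforated layer of thickness $\eps$. On the solid surfaces of the layer the fluid obeys a Navier-slip condition whose friction coefficient tends to $\alpha\in[0,\infty]$. The geometry of the layer is arbitrary. We determine all boundary conditions that can arise as $\eps\to0$. In the limit the wall is impermeable, and it dissipates at least as much energy as the uncoated wall with friction $\alpha$. There is no other restriction: every lower semicontinuous quadratic form of the slip velocity that respects this bound is generated by a sequence of smooth layers. Equivalently, the limits of the solution operators fill the whole interval between the no-slip and the Navier-slip solution operator. For finite $\alpha$, rigid coatings therefore produce non-local laws and laws of arbitrarily high order.
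\end{abstract}

\section{Introduction}

This paper determines which boundary conditions can replace a thin perforated layer in contact with a free fluid. Let $\Omega\subset\R^3$ be a smooth bounded domain and let $\Sigma$ be a component of its boundary. We enlarge $\Omega$ to a domain $\Oe$ by opening pores in the solid behind $\Sigma$, up to the depth $\eps$. Velocity and pressure solve
\begin{equation}\label{Stokes}
-\nabla\cdot\bigl(-p^\eps I+2\mu D(u^\eps)\bigr)=f,\qquad \nabla\cdot u^\eps=0\qquad\text{in }\Oe,
\end{equation}
where $\mu>0$ and $D(u)=\frac12(\nabla u+\nabla u^T)$. On the wetted surface $\Ge$ of the layer, with outward normal $\hat n$, we impose
\begin{equation}\label{Navier}
u^\eps\cdot\hat n=0,\qquad 2\mu[D(u^\eps)\hat n]_\tau+\alpha_\eps u^\eps=0 .
\end{equation}
The slip length is $\mu/\alpha_\eps$, and $\alpha_\eps=0$ means perfect slip. We look for the condition on $\Sigma$ satisfied by the limit of $u^\eps$, the \emph{wall law}.

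The homogenization of \eqref{Stokes}--\eqref{Navier} in periodically perforated domains goes back to Allaire \cite{Allaire}. Fabricius and Gahn \cite{FG} derived Darcy laws for the flow inside a thin periodic layer, using a uniform Korn inequality and a restriction operator. They point to two further problems, namely other scalings of the geometry and the coupling of the layer to a free fluid. For periodic layers between two fluids, interface laws were obtained by Gahn and Neuss-Radu \cite{GNR}.

More is known when the wall is rough but not perforated. Roughness can turn slip into no-slip \cite{Richardson,CFS,BFNW}, or into a Navier condition with additional friction \cite{CLS,DGV}. The most general result we know is due to Bucur, Feireisl and Ne\v{c}asov\'a \cite{BFN}. They consider perfect slip on domains satisfying a uniform cone condition. They show that every limit confines the velocity to a subspace at each point of the wall and adds a friction term $\int Au\cdot u\,d\nu$, with a matrix field $A$ and a measure $\nu$. All these wall laws are local. A uniform cone condition, however, excludes thin perforated layers.

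We make no assumption on the pores other than their depth, and we obtain a complete answer. If $\alpha_\eps\to\alpha$, the possible limits are exactly the problems
\[
\text{minimize}\quad 2\mu\int_\Omega|D(u)|^2dx+Q(u|_\Sigma)-2\int_\Omega f\cdot u\,dx,\qquad \nabla\cdot u=0,\quad u\text{ tangent to }\Sigma,
\]
where $Q$ is a lower semicontinuous quadratic form with $Q(g)\ge\alpha\int_\Sigma|g|^2$. Thus locality, which is the conclusion of \cite{BFN}, is lost entirely for perforated layers.

The mechanism is simple. Place a thin plate with many small holes over a shallow closed cavity. The rim of each hole acts as a scoop. It takes in fluid on the upstream side and releases fluid on the downstream side. Because the fluid slips, this costs almost no energy. If the cavity is deeper on one side of a hole than on the other, the hole has a net intake proportional to the local velocity. The total intake of a closed cavity is zero. Hence the cavity imposes one linear constraint $\int_\Sigma b\cdot u=0$, and the weight $b$ can be prescribed through the depth. Finitely many constraints with oscillating weights then approximate any $Q$.

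The model for a classification of this kind is the theorem of Camar-Eddine and Seppecher \cite{CS} on the closure of the set of elasticity functionals. They use materials of unbounded contrast, whereas here the viscosity is fixed and only the rigid boundary varies. Non-local effects caused by thin connections are classical in homogenization \cite{MK}. Our passage from constraints to forms combines the ``strange term'' of Cioranescu and Murat \cite{CM} with the observation of Halmos \cite{Halmos} that positive contractions are compressions of projections. For the lower bound on $Q$ we use one-dimensional slices, as in the theory of functions of bounded deformation \cite{ACD}. A related semicontinuity theorem for the Navier friction, under a perimeter bound, is proved in \cite{BCGN}. The new results are:
\begin{itemize}
\item Two trace estimates for tangential fields whose constants do not depend on the pore geometry. They replace the Korn inequality in the layer.
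\item A construction of smooth layers that impose prescribed linear constraints on the slip velocity at vanishing cost.
\item The classification of all wall laws, for curved walls and every scaling of the friction coefficient.
\end{itemize}

Section~\ref{sec:micro} sets up the problem and Section~\ref{sec:main} states the theorems. The trace estimates and compactness are proved in Section~\ref{sec:apriori}. The layers are built in Section~\ref{sec:layers}, and in Section~\ref{sec:macro} we show that they generate every admissible law. Two classical results are recalled in the appendix.

\section{The microscopic model}\label{sec:micro}

\subsection{Geometry and notation}

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\partial\Omega=\Sigma\cup S$. Here $\Sigma$ is one connected component and $S\neq\emptyset$ is the union of the others. For instance, $\Sigma$ is the surface of a body and $S$ is the wall of a container. The unit normal on $\Sigma$ pointing out of $\Omega$ is $N$. We always assume $\eps\le\eps_0$, where $\eps_0>0$ is small and depends only on $\Omega$.

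\begin{dfn}
An \emph{$\eps$-coating} is a connected Lipschitz domain $\Oe$ with
\[
\Omega\subset\Oe\subset\Omega\cup\{x:\dist(x,\Sigma)<\eps\}.
\]
Its pore space is $\Le=\Oe\setminus\overline\Omega$ and its wall is $\Ge=\partial\Oe\setminus S$. The coating is \emph{smooth} if $\Ge$ is a connected $C^\infty$ surface.
\end{dfn}

The Lipschitz constants and the area of $\Ge$ are not restricted. In a smooth coating both the fluid and the solid behind $\Ge$ are connected.

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)^3$, and $(\cdot,\cdot)_\Sigma$, $\|\cdot\|_\Sigma$ for the scalar product and norm of $L^2(\Sigma)^3$. Traces on $\Sigma$ are taken from $\Omega$. Let $H$ be the space of tangent fields in $H^{1/2}(\Sigma)^3$, and put
\begin{gather*}
V=\{u\in H^1(\Omega)^3:\nabla\cdot u=0,\ u=0\text{ on }S\},\\
V_\tau=\{u\in V:u\cdot N=0\text{ on }\Sigma\},\qquad V_0=\{u\in V:u=0\text{ on }\Sigma\}.
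\end{gather*}
We equip $V$ with the scalar product $a(u,v)=2\mu\int_\Omega D(u):D(v)\,dx$ and write $a(u)=a(u,u)$. Korn's inequality in the fixed domain $\Omega$ gives
\begin{equation}\label{Korn}
\|u\|_{H^1(\Omega)}+\|u\|_{H^{1/2}(\Sigma)}\le C\|D(u)\|_{L^2(\Omega)}\qquad(u\in V).
\end{equation}
For $g\in H^{1/2}(\Sigma)^3$ with $\int_\Sigma g\cdot N\,d\sigma=0$, let $\E g\in V$ be the solution of the homogeneous Stokes system with trace $g$. The operator $\E$ is bounded, its range is $a$-orthogonal to $V_0$, and $\E g\in C^\infty(\overline\Omega)^3$ if $g$ is smooth \cite[Chapter IV]{Galdi}. Hence $V_\tau=V_0\oplus\E H$, and smooth fields are dense in $V_\tau$. Moreover, every continuous functional on $V$ that vanishes on $V_0$ has the form $u\mapsto\langle\lambda,u|_\Sigma\rangle$ with $\lambda\in H^{-1/2}(\Sigma)^3$. We abbreviate this pairing by $\langle\lambda,u\rangle$.

\subsection{The microscopic problem}

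Let $f\in L^2(\Omega)^3$, extended by zero to the pores, and let $\alpha_\eps\in[0,\infty)$. We solve \eqref{Stokes}--\eqref{Navier} with $u^\eps=0$ on $S$. Define
\begin{gather*}
V(\Oe)=\{v\in H^1(\Oe)^3:\nabla\cdot v=0,\ v\cdot\hat n=0\text{ on }\Ge,\ v=0\text{ on }S\},\\
E^\eps(v)=2\mu\int_{\Oe}|D(v)|^2dx+\alpha_\eps\int_{\Ge}|v|^2d\sigma .
\end{gather*}
The weak solution $u^\eps$ is the minimizer of $J^\eps(v)=E^\eps(v)-2(f,v)$ on $V(\Oe)$. It exists and is unique by Korn's inequality in $\Oe$, whose constant we never use. The solution operator $K^\eps f=u^\eps|_\Omega$ is symmetric on $L^2(\Omega)^3$. By the Euler--Lagrange equation and \eqref{Korn},
\begin{equation}\label{energy}
(f,K^\eps f)=E^\eps(u^\eps)=-\min J^\eps,\qquad \|D(u^\eps)\|_{L^2(\Oe)}\le C\|f\|_{L^2(\Omega)},
\end{equation}
with $C$ depending only on $\Omega$ and $\mu$.

\section{Main results}\label{sec:main}

\begin{dfn}
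A \emph{wall law} is a lower semicontinuous function $Q:H\to[0,\infty]$ such that $\dom Q=\{Q<\infty\}$ is a linear subspace on which $Q$ is a quadratic form.
\end{dfn}

The subspace need not be dense or closed. The symmetric bilinear form of $Q$ is denoted by $Q(\cdot,\cdot)$. The macroscopic problem is to find $u\in V_\tau$ with trace in $\dom Q$ such that
\begin{equation}\label{macro}
a(u,\phi)+Q(u|_\Sigma,\phi|_\Sigma)=(f,\phi)\qquad\text{for all }\phi\in V_\tau\text{ with }\phi|_\Sigma\in\dom Q.
\end{equation}
By lower semicontinuity these fields form a Hilbert space for the scalar product on the left. So \eqref{macro} has a unique solution $u=K_Qf$. The Navier law is $Q_\alpha(g)=\alpha\|g\|_\Sigma^2$. For $\alpha=\infty$ we use the convention $\infty\cdot0=0$, which gives the no-slip law. We write $K_\alpha=K_{Q_\alpha}$.

Fix sequences $\eps_j\to0$ and $\alpha_{\eps_j}\to\alpha\in[0,\infty]$. We say that a sequence of $\eps_j$-coatings \emph{generates} $Q$ if
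\[
K^{\eps_j}f\rightharpoonup K_Qf\quad\text{in }H^1(\Omega)^3\qquad\text{for every }f\in L^2(\Omega)^3 .
\]

\begin{thm}[Compactness]\label{thm:nec}
Every sequence of $\eps_j$-coatings has a subsequence that generates a wall law $Q$. This law is uniquely determined by the subsequence and satisfies $Q\ge Q_\alpha$.
\end{thm}

\begin{thm}[Realization]\label{thm:suff}
Every wall law $Q\ge Q_\alpha$ is generated by a sequence of smooth $\eps_j$-coatings.
\end{thm}

In terms of solution operators the two theorems take the following form.

\begin{cor}\label{cor:interval}
A bounded operator $K$ on $L^2(\Omega)^3$ is the strong limit of the solution operators of a sequence of $\eps_j$-coatings if and only if it is symmetric and
\begin{equation}\label{interval}
(f,K_\infty f)\le(f,Kf)\le(f,K_\alpha f)\qquad\text{for all }f\in L^2(\Omega)^3.
\end{equation}
\end{cor}

\begin{rem}\
\begin{enumerate}[label=(\roman*)]
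\item For the scaling $\alpha_\eps=\alpha_0\eps^\gamma$ of \cite{FG} there are three cases. If $\alpha_0=0$ or $\gamma>0$, all wall laws occur. If $\gamma=0$, exactly the laws $Q\ge Q_{\alpha_0}$ occur. If $\alpha_0>0$ and $\gamma<0$, every sequence of coatings generates the no-slip law.
\item The upper bound in \eqref{interval} says that, in the limit, no rigid coating lets the fluid move more freely than the uncoated wall does.
\end{enumerate}
\end{rem}

\begin{example}
Let $\alpha<\infty$. Theorem~\ref{thm:suff} applies to $Q=Q_\alpha+Q'$ for each of the following choices of $Q'$.
\begin{enumerate}[label=(\roman*)]
\item $Q'(g)=\bigl(\int_\Sigma b\cdot g\,d\sigma\bigr)^2$ with $b\in L^2(\Sigma)^3$. The additional shear stress at one point then depends on the velocity on the whole wall. Such a form is in general not additive on fields with disjoint supports, unlike those of \cite{BFN}.
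\item $Q'(g)=\|g\|_{H^s(\Sigma)}^2$ for any $s>0$, a friction law of order $2s$.
\item $Q'(g)=0$ if $\nabla_\Sigma\cdot g=0$, and $Q'(g)=\infty$ otherwise. The wall acts as an incompressible film.
\item $\Sigma$ is a sphere, $Q'=0$ on rigid rotations, and $Q'=\infty$ otherwise. For $\alpha=0$ the fixed body acts as a freely rotating ball with no-slip surface.
\end{enumerate}
\end{example}

\section{\textit{A priori} estimates and compactness}\label{sec:apriori}

In this section $C$ depends only on $\Omega$. The first estimate shows that the layer cannot transport a macroscopic flux. We have no bound for the velocity in the pores, so we truncate it. This is possible because the change of speed along a streamline depends only on $D(u)$.

\begin{lem}\label{lem:normal}
For every $\eps$-coating, all $u\in V(\Oe)$ and all $\varphi\in C^1(\Sigma)$,
\[
\Bigl|\int_\Sigma\varphi\,u\cdot N\,d\sigma\Bigr|\le C\sqrt\eps\,\|\varphi\|_{C^1(\Sigma)}\|D(u)\|_{L^2(\Oe)}.
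\]
\end{lem}

\begin{proof}
Normalize $\|D(u)\|_{L^2(\Oe)}=1$. Extend $\varphi$ to $\R^3$ with $\|\varphi\|_{C^1(\R^3)}\le C\|\varphi\|_{C^1(\Sigma)}$, and put $\omega=(1+\eps|u|^2)^{-1/2}$. The field $\omega u$ belongs to $H^1(\Oe)^3$, is tangent to $\Ge$, and vanishes on $S$. It satisfies
\[
|\omega u|\le\eps^{-1/2},\qquad|\nabla\cdot(\omega u)|=\eps\omega^3|u\cdot D(u)u|\le|D(u)| .
\]
Apply the divergence theorem to $\varphi\omega u$ in $\Oe$ and in $\Omega$, and subtract. Since $|\Le|\le C\eps$,
\[
\Bigl|\int_\Sigma\varphi\omega\,u\cdot N\,d\sigma\Bigr|=\Bigl|\int_{\Le}\nabla\cdot(\varphi\omega u)\,dx\Bigr|\le C\|\varphi\|_{C^1}\bigl(\eps^{-1/2}|\Le|+|\Le|^{1/2}\bigr)\le C\sqrt\eps\|\varphi\|_{C^1}.
\]
Finally $0\le1-\omega\le\sqrt\eps|u|$, so $\int_\Sigma(1-\omega)|u|\,d\sigma\le\sqrt\eps\|u\|_\Sigma^2\le C\sqrt\eps$ by \eqref{Korn}.
\end{proof}

The second estimate compares the friction on $\Ge$ with that on $\Sigma$. The constant $1$ in front of the first term on the right is essential.

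\begin{lem}\label{lem:friction}
For every $\eps$-coating and all $u\in V(\Oe)$,
\[
\|u\|_\Sigma\le\|u\|_{L^2(\Ge)}+C\eps^{1/3}\|D(u)\|_{L^2(\Oe)}.
\]
\end{lem}

\begin{proof}
Put $\kappa=\eps^{1/3}$. For a unit vector $\xi$ let $\Sigma_\xi=\{x\in\Sigma:\xi\cdot N(x)\ge\kappa\}$. Take $x\in\Sigma_\xi$ and $0\le s\le2\kappa^2$. Along the ray $x+s\xi$, the signed distance to $\Sigma$ has derivative at least $\kappa-Cs\ge\kappa/2$. Hence
\[
s(x,\xi)=\min\{s\ge0:x+s\xi\notin\Oe\}\le2\kappa^2,\qquad y(x,\xi)=x+s(x,\xi)\xi\in\Ge .
\]
For fixed $\xi$ the segments $[x,y(x,\xi)]$ are pairwise disjoint, because each of them meets $\Sigma$ only at its starting point. The points of the line just before $y(x,\xi)$ lie in $\Oe$. So $\xi\cdot\hat n\ge0$ at $y(x,\xi)$ whenever $\Ge$ has a tangent plane there. The area formula for the projection onto $\xi^\perp$ now gives, for Borel functions $\psi\ge0$,
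\begin{align}
\int_{\Sigma_\xi}\psi(y(x,\xi))\,\xi\cdot N\,d\sigma&\le\int_{\Ge}\psi\,(\xi\cdot\hat n)_+\,d\sigma,\label{area1}\\
\int_{\Sigma_\xi}\int_0^{s(x,\xi)}\psi(x+s\xi)\,ds\ \xi\cdot N\,d\sigma&\le\int_{\Le}\psi\,dx.\label{area2}
\end{align}
We also use that, for $c\in\R^3$ and a unit vector $e$,
\begin{equation}\label{sphere}
\int_{|\xi|=1}(c\cdot\xi)^2(\xi\cdot e)_+\,d\xi=\frac\pi4\bigl(|c|^2+(c\cdot e)^2\bigr).
\end{equation}

Let $u\in C^1(\overline{\Oe})^3$, for the moment without any constraint. Then
\[
u(x)\cdot\xi=u(y(x,\xi))\cdot\xi-\int_0^{s(x,\xi)}\xi\cdot D(u)(x+s\xi)\,\xi\,ds .
\]
Take the $L^2$ norm with respect to the measure $\xi\cdot N\,d\sigma\,d\xi$ on $\{x\in\Sigma_\xi\}$. On the left we use \eqref{sphere}; the omitted directions $0<\xi\cdot N<\kappa$ contribute at most $\pi\kappa^2|u(x)|^2$. For the first term on the right we use \eqref{area1} and \eqref{sphere}. For the second we use the Cauchy--Schwarz inequality in $s$ and \eqref{area2}. This yields
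\[
(1-4\kappa^2)^{1/2}\|u\|_\Sigma\le\Bigl(\int_{\Ge}|u|^2+(u\cdot\hat n)^2\,d\sigma\Bigr)^{1/2}+C\kappa\|D(u)\|_{L^2(\Le)}.
\]
By density the inequality holds on $H^1(\Oe)^3$. For $u\in V(\Oe)$ the normal term vanishes, and \eqref{Korn} finishes the proof.
\end{proof}

Next we identify wall laws with the operators in \eqref{interval}.

\begin{lem}\label{lem:dual}
The map $Q\mapsto K_Q$ is injective. It maps the wall laws $Q\ge Q_\alpha$ onto the symmetric operators satisfying \eqref{interval}.
\end{lem}

\begin{proof}
Put $F_Q(u)=a(u)+Q(u|_\Sigma)$ on $V_\tau$, and $F_Q=\infty$ on the rest of $L^2(\Omega)^3$. This functional is convex and lower semicontinuous, and
\[
(f,K_Qf)=\sup_u\{2(f,u)-F_Q(u)\}.
\]
By convex duality $K_Q$ determines $F_Q$, and hence $Q$. Also, $Q_\alpha\le Q\le Q_\infty$ implies \eqref{interval} for $K_Q$.

Conversely, let $K$ be symmetric and satisfy \eqref{interval}. Define
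\[
F(u)=\sup_f\{2(f,u)-(f,Kf)\}.
\]
Then $F$ is lower semicontinuous. By the spectral theorem it is a quadratic form on the range of $K^{1/2}$ and infinite elsewhere. By duality, $F_{Q_\alpha}\le F\le F_{Q_\infty}$. Therefore $V_0\subset\dom F\subset V_\tau$, and $F-a$ is a nonnegative quadratic form on $\dom F$ that vanishes on $V_0$. By the Cauchy--Schwarz inequality it depends only on the trace. Thus $Q(g)=F(\E g)-a(\E g)$ is a wall law with $Q\ge Q_\alpha$ and $F=F_Q$. Duality gives $K=K_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By \eqref{energy} the operators $K^{\eps_j}$ are uniformly bounded from $L^2(\Omega)^3$ to $V$. Along a subsequence, $K^{\eps_j}f\rightharpoonup Kf$ in $V$ for all $f$, with $K$ symmetric. Fields in $V_0$, extended by zero, belong to $V(\Oe)$. Hence $(f,K^{\eps_j}f)\ge(f,K_\infty f)$.

Let $u=Kf$. Lemma~\ref{lem:normal} shows that $u\in V_\tau$. The trace operator is compact from $V$ to $L^2(\Sigma)^3$, so Lemma~\ref{lem:friction} gives
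\[
\liminf_jE^{\eps_j}(u^{\eps_j})\ge a(u)+Q_\alpha(u|_\Sigma).
\]
For $\alpha=\infty$ this holds because $\|u^{\eps_j}\|_{L^2(\Gamma^{\eps_j})}\to0$, and so $u|_\Sigma=0$. Consequently
\[
(f,Kf)=\lim_j\bigl\{2(f,u^{\eps_j})-E^{\eps_j}(u^{\eps_j})\bigr\}\le2(f,u)-F_{Q_\alpha}(u)\le(f,K_\alpha f).
\]
Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\section{Layers with prescribed constraints}\label{sec:layers}

The following proposition is the geometric core of the paper. It provides a coating that enforces given linear constraints and lets given compatible flows pass at no additional cost.

\begin{prop}\label{prop:main}
Let $\lambda_1,\dots,\lambda_m\in H^{-1/2}(\Sigma)^3$ and $w_1,\dots,w_n\in V_\tau$ satisfy $\langle\lambda_i,w_l\rangle=0$ for all $i,l$. For all $\eps,\theta>0$ there is a smooth $\eps$-coating with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|\langle\lambda_i,v\rangle|\le\theta\|D(v)\|_{L^2(\Oe)}$ for all $v\in V(\Oe)$ and all $i$.
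\item For every $l$ there is $\tilde w_l\in V(\Oe)$ with
\[
\|\tilde w_l-w_l\|_{H^1(\Omega)}+\|D(\tilde w_l)\|_{L^2(\Le)}\le\theta,\qquad\|\tilde w_l\|_{L^2(\Ge)}\le\|w_l\|_\Sigma+\theta .
\]
\end{enumerate}
\end{prop}

\subsection{Reduction of the data and choice of coordinates}\label{sec:reduction}

We are free to decrease $\eps$ and $\theta$. The normal component of $\lambda_i$ vanishes on $V_\tau$. Approximating it by a smooth function and using Lemma~\ref{lem:normal} and \eqref{Korn}, we see that it contributes at most $\theta/2$ to the constant in (a) when $\eps$ is small. So we may assume $\lambda_i\in H'$. Passing to a basis of their span, we may assume that the $\lambda_i$ are linearly independent. If the span is trivial, $\Oe=\Omega$ works.

Fix smooth fields in $V_\tau$ that are dual to the $\lambda_i$. Suppose $b_i$ is close to $\lambda_i$ in $H'$ for each $i$. Smoothing $w_l$ and subtracting a small combination of the dual fields, we get a smooth field that is close to $w_l$ and is annihilated by all $b_i$. It therefore suffices to prove the proposition for smooth $w_l$ and for a dense set of $m$-tuples $(b_1,\dots,b_m)$ in place of $(\lambda_1,\dots,\lambda_m)$.

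We use the tuples of smooth $b_i\ne0$ with $\supp b_i\subset A_i$, where $\overline{A_1},\dots,\overline{A_m}\subset\Sigma$ are pairwise disjoint and each is diffeomorphic to a closed disc. To see that these are dense, let the $\lambda_i$ be smooth. Divide $\Sigma$ into the Voronoi cells of a maximal $s$-separated set. In each cell choose $m$ disjoint closed geodesic discs of radius $cs$, with $c>0$ independent of $s$. Let $\vartheta_i$ be smooth and supported in the $i$-th discs, with $0\le\vartheta_i\le C$ and with mean value one on every cell. As $s\to0$, the field $b_i=\vartheta_i\lambda_i$ converges to $\lambda_i$ weakly in $L^2$, hence strongly in $H'$. Removing finitely many disjoint closed discs does not disconnect $\Sigma$. So two discs with the same index $i$ can be joined by an arc that avoids all other discs, and thickening the union gives a single disc. Repeating this step produces the sets $A_i$. We put $A=\bigcup_iA_i$.

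The map $(\bar x,s)\mapsto\bar x-sN(\bar x)$ parametrizes a neighbourhood of $\Sigma$, with Jacobian $j(\bar x,s)=1+O(s)$. Replace $s$ by $z=\int_0^sj(\bar x,s')\,ds'$. In the coordinates $(\bar x,z)$ the volume element is $d\sigma\,dz$, and $\Omega$ corresponds to $z>0$. We write $u=(\bar u,u_z)$ for the components of a vector field in these coordinates. Then
\[
\nabla\cdot u=\nabla_\Sigma\cdot\bar u+\partial_zu_z,\qquad|u|^2=(1+O(z))(|\bar u|^2+u_z^2).
\]
On $\Sigma$, the field $\bar u$ is the tangential part of $u$ and $u_z=-u\cdot N$.

On each $\overline{A_i}$ we choose coordinates $y\in\R^2$ with $d\sigma=dy$. They are obtained from any chart with area density $\rho$ by the map $(y_1,y_2)\mapsto(\int_0^{y_1}\rho(s,y_2)\,ds,y_2)$. We identify $A_i$ with a smooth planar domain, so that $\nabla_\Sigma\cdot$ becomes the usual divergence. Regarding $b_i$ as a one-form, we have $\langle b_i,u\rangle=\int_{A_i}b_i\cdot\bar u\,dy$ in components. Discs, arc lengths and dot products in $A$ refer to these coordinates. After multiplying $b_i$ by a constant we may assume $|b_i|\le\frac12$.

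\subsection{The geometry of the layer}

Let $\ell>0$ be small. In the rest of this section $C$ may depend on the data but not on $\ell$. Consider the cells $Z_k=\ell k+(-\ell/2,\ell/2)^2$, $k\in\Z^2$, in the $i$-th chart. Let $I_i$ be the set of those $k$ for which $Z_k$ meets $\supp b_i$. We treat the index sets $I_i$ as disjoint. For small $\ell$ the cells with $k\in I_i$ lie in a fixed compact subset of $A_i$. In such a cell we use polar coordinates $(r,\varphi)$ about $\ell k$, with radial unit vector $\nu$. The \emph{holes} are
\[
O_k=\{r<r_0\},\qquad r_0=\ell/4,\qquad O=\bigcup_i\bigcup_{k\in I_i}O_k .
\]

Fix $\beta\in C_c^\infty(B_{1/2})^2$ with $|\beta|\le1$ and $\beta(y)=y/|y|$ for $\frac18\le|y|\le\frac38$. Fix $\varrho_0\in C^\infty(\R;[0,1])$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. On $Z_k$, $k\in I_i$, define
\[
h=1+b_i(\ell k)\cdot\beta(y/\ell-k),\qquad\varrho=\varrho_0\bigl(\ell^{-5}(r-r_0)\bigr),
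\]
and put $h=\varrho=1$ on the rest of $A$. Then $\frac12\le h\le\frac32$, and for every constant vector $c$
\begin{equation}\label{intake}
\int_{\partial O_k}h\,c\cdot\nu\,ds=\frac{\pi\ell}4\,b_i(\ell k)\cdot c .
\end{equation}
Finally let
\[
t=h+\ell^{-5}\varrho,\qquad\delta=\exp(-\ell^{-1/4}).
\]
The \emph{cavities} and the fluid domain are
\[
U_\ell=\{\bar x\in A,\ -\delta(\varrho+t)<z<-\delta\varrho\},\qquad\Omega_\ell=\Omega\cup O\cup U_\ell .
\]
Thus a solid plate of thickness $\delta\varrho$ separates $m$ cavities of height $\delta t$ from $\Omega$, except at the holes. The depth of the whole structure is $O(\delta\ell^{-5})$, which tends to zero.

The boundary of $\Omega_\ell$ is smooth except at its \emph{edges}. These are the sharp rims $\partial O_k\subset\Sigma$ of the plate, and the upper and lower edges of the side walls over $\partial A$. We remove them in Section~\ref{sec:smoothing}. Until then we write $\Gamma_\ell=(\Sigma\setminus O)\cup(\partial U_\ell\setminus O)$. The space $V(\Omega_\ell)$ consists of the divergence-free fields that are $H^1$ in $\Omega$ and in $U_\ell$, have equal traces on $O$, are tangent to $\Gamma_\ell$, and vanish on $S$.

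\subsection{The constraints}

\begin{lem}\label{lem:constraint}
There is $C_0$ such that for small $\ell$, all $u\in V(\Omega_\ell)$ and all $i$,
\[
|\langle b_i,u\rangle|\le C_0\ell^{1/4}\|D(u)\|_{L^2(\Omega_\ell)}.
\]
\end{lem}

\begin{proof}
The part of $U_\ell$ over $A_i\setminus\overline O$ is bounded by solid walls and by the mouths $M_k=\{\bar x\in\partial O_k,\ -\delta h<z<0\}$. The divergence theorem gives
\begin{equation}\label{balance}
\sum_{k\in I_i}\int_{M_k}\bar u\cdot\nu\,ds\,dz=0 .
\end{equation}

The mouth $M_k$ lies on the boundary of
\[
P_k=\{\bar x\in O_k,\ -\delta h<z<\ell\}\subset\Omega_\ell .
\]
The floor of $P_k$ has slope $O(\delta/\ell)$, and at scale $\ell$ the coordinate map is $C^1$-close to an affine map. Hence, as a subset of $\R^3$, the set $P_k$ is star-shaped with respect to a ball of radius $c\ell$ contained in $P_k\cap\Omega$, with $c>0$ independent of $k$ and $\ell$. Lemma~\ref{lem:star} gives
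\[
\|u\|_{H^1(P_k)}\le C\bigl(\|D(u)\|_{L^2(P_k)}+\|u\|_{H^1(P_k\cap\Omega)}\bigr).
\]
Let $e_k$ be the $H^1$ norm of $\bar u$ on $P_k\cup(Z_k\times(0,\ell))$. These sets are disjoint, so \eqref{Korn} yields
\begin{equation}\label{ek}
\sum_ke_k^2\le C\|D(u)\|_{L^2(\Omega_\ell)}^2 .
\end{equation}
Let $c_k$ be the mean of $\bar u$ over $Z_k\times\{0\}$. The trace and Poincar\'e inequalities give $\|\bar u-c_k\|_{L^2(P_k)}\le C\ell e_k$.

For $r_0/2<r<r_0$ the function $h$ depends only on $\varphi$. So for each angle $\varphi$ the rectangle
\[
R_\varphi=\{r_0/2<r<r_0,\ -\delta h<z<\ell\}
\]
lies in $P_k$. Let $m_k(\varphi)$ be the mean of $\bar u$ over the segment $\{r=r_0,\ -\delta h<z<0\}$, which starts at a corner of $R_\varphi$. We compare it successively with the means over the squares of side $\delta h,2\delta h,4\delta h,\dots$ at that corner, and finally with the mean over $R_\varphi$. In two dimensions the trace and Poincar\'e inequalities for means are scale invariant, so each step costs at most $C\|\nabla\bar u\|_{L^2(R_\varphi)}$. There are at most $C\log(\ell/\delta)\le C\ell^{-1/4}$ steps. Hence, for almost every $\varphi$,
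\[
|m_k(\varphi)-c_k|\le C\ell^{-1/4}\|\nabla\bar u\|_{L^2(R_\varphi)}+C\ell^{-1}\|\bar u-c_k\|_{L^2(R_\varphi)} .
\]
Squaring and integrating along the rim, we get $\int_{\partial O_k}|m_k-c_k|^2ds\le C\ell^{-1/2}e_k^2$. With \eqref{intake} it follows that
\[
\frac1\delta\int_{M_k}\bar u\cdot\nu\,ds\,dz=\int_{\partial O_k}h\,m_k\cdot\nu\,ds=\frac{\pi\ell}4\,b_i(\ell k)\cdot c_k+O(\ell^{1/4}e_k).
\]
Multiply by $4\ell/\pi$ and sum over the $O(\ell^{-2})$ indices $k\in I_i$. By \eqref{balance} and \eqref{ek},
\[
\Bigl|\sum_{k\in I_i}\ell^2\,b_i(\ell k)\cdot c_k\Bigr|\le C\ell^{5/4}\sum_ke_k\le C\ell^{1/4}\|D(u)\|_{L^2(\Omega_\ell)} .
\]
The sum on the left differs from $\langle b_i,u\rangle$ by at most $C\ell\|u\|_\Sigma$.
\end{proof}

\subsection{Test functions}

\begin{lem}\label{lem:test}
Let $w\in V_\tau$ be smooth with $\langle b_i,w\rangle=0$ for all $i$. There are fields $w^\ell\in V(\Omega_\ell)$, each vanishing in a neighbourhood of the edges, such that as $\ell\to0$
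\begin{equation}\label{test}
\|w^\ell-w\|_{H^1(\Omega)}\to0,\qquad\|w^\ell\|_{H^1(U_\ell)}\to0,\qquad\|w^\ell\|_{L^2(\Gamma_\ell)}\to\|w\|_\Sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $g=w|_\Sigma$. We call a family of smooth functions \emph{tame} if each derivative, including that of order zero, is bounded by a power of $1/\ell$. The functions $h$, $1/h$, $\varrho$, $t$ and $1/t$ are tame. Note that $\delta\ell^{-p}\to0$ for every $p$.

\emph{Step 1: Balancing the intake.} For a smooth tangent field $g'$ put
\[
\mathcal F_i(g')=\frac{4\ell}\pi\sum_{k\in I_i}\int_{\partial O_k}h\,g'\cdot\nu\,ds .
\]
By \eqref{intake}, $\mathcal F_i(g')=\sum_{k\in I_i}\ell^2b_i(\ell k)\cdot g'(\ell k)+O(\ell)$, which tends to $\langle b_i,g'\rangle$. Let $g_i$ be the tangent field with the same components as $b_i$. It is supported in $A_i$, and $\langle b_i,g_i\rangle>0$. Set
\[
g^\ell=g-\sum_i\frac{\mathcal F_i(g)}{\mathcal F_i(g_i)}\,g_i .
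\]
Then $\mathcal F_i(g^\ell)=0$ for all $i$, and $g^\ell\to g$ in $C^\infty(\Sigma)$.

\emph{Step 2: Correction at the rims.} Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. In each cell with a hole define
\[
G=g^\ell-\frac{\zeta(\ell^{-4}(r-r_0))}{hr}\Bigl(\int_{r_0}^r\nabla\cdot(hg^\ell)(s,\varphi)\,s\,ds\Bigr)\nu,
\]
and let $G=g^\ell$ elsewhere on $\Sigma$. Then $G$ is tame, $G=g^\ell$ on $\partial O$, and
\begin{equation}\label{rim}
\nabla\cdot(hG)=0\qquad\text{for }|r-r_0|\le\ell^4 .
\end{equation}
We have $|G-g^\ell|\le C\ell^3$ and $|\nabla(G-g^\ell)|\le C\ell^{-1}$, and the support of $G-g^\ell$ has area $O(\ell^3)$. Hence $|G|\le C$ and $G\to g$ in $H^1(\Sigma)$.

\emph{Step 3: The flux in the cavities.} Let $\chi$ be a tame function with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$ that is compactly supported in the cells with holes and equals $1$ for $r\le3\ell/8$. Let $F=\nabla\cdot(\chi hG)$ on $A\setminus O$ and $F=0$ on $O$. By \eqref{rim}, $F\in C_c^\infty(A)$ is tame and vanishes for $r\le r_0+\ell^4$. Moreover $|F|\le C/\ell$, and Step~1 gives $\int_{A_i}F\,dy=0$. By Lemma~\ref{lem:bog} there is a tame $W\in C_c^\infty(A)^2$ with $\nabla\cdot W=F$ and $|W|\le C/\ell$.

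On the disc $\{r<r_0+\ell^4\}$ we can write $W=\nabla^\perp\psi_k$ with $\psi_k(\ell k)=0$, so that $|\psi_k|\le C$. Let $\zeta_k$ be a tame cut-off function supported in this disc, with $\zeta_k=1$ for $r\le r_0+\ell^4/2$ and $|\nabla\zeta_k|\le C\ell^{-4}$. Put
\[
\Phi=\chi hG-W+\sum_k\nabla^\perp(\zeta_k\psi_k)\in C_c^\infty(A)^2,\qquad v=\Phi/t .
\]
Both fields are tame, and
\begin{equation}\label{Phi}
\Phi=hG\ \text{ for }r\le r_0+\ell^4/2,\qquad\supp(\nabla\cdot\Phi)\subset O,\qquad|\Phi|\le C\ell^{-4}.
\end{equation}
In particular $v=G$ on $O$. On the rings $r_0\le r\le r_0+\ell^5$, which have total area $O(\ell^4)$, we have $|v|\le|G|\le C$. On the rest of $A\setminus O$ we have $t\ge\ell^{-5}$, and so $|v|\le C\ell$. Therefore
\begin{equation}\label{slow}
\|v\|_{L^2(A\setminus O)}\le C\ell .
\end{equation}

\emph{Step 4: The velocity field.} For a tangent field $\Psi(\bar x,z)$ define
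\[
\rot\Psi=(\partial_z\Psi,\,-\nabla_\Sigma\cdot\Psi).
\]
This field is divergence free. By the chain rule, it is tangent to a graph $z=s(\bar x)$ wherever $\nabla_\Sigma\cdot[\Psi(\bar x,s(\bar x))]=0$. In $U_\ell$ we set
\[
\Psi=(z+\delta\varrho)v,\qquad u=\rot(\Psi+\delta\Phi).
\]
The field $\Psi+\delta\Phi$ vanishes on the floor and near the side walls, and it equals $\delta\Phi$ on the ceiling. By \eqref{Phi}, $u$ is tangent to $\partial U_\ell\setminus O$, and its trace on $O$ is $(G,-\delta\nabla\cdot\Phi)$. In $\Omega$ we set
\[
u=w+\E(G-g,\,-\delta\nabla\cdot\Phi).
\]
The datum is smooth and has zero total flux. The trace of $u$ on $\Sigma$ is $(G,-\delta\nabla\cdot\Phi)$, which is tangential outside $O$. Hence $u\in V(\Omega_\ell)$.

We check \eqref{test} for $u$. The datum of $\E$ tends to zero in $H^1(\Sigma)$, which gives the first limit. In $U_\ell$ we have $\bar u=v$, $|u_z|\le\delta\ell^{-p}$ and $|u|+|\nabla u|\le\ell^{-p}$ for some $p$. Since $|U_\ell|\le C\delta\ell^{-5}$, the second limit follows. The depths and slopes of the floor and the ceiling are also at most $\delta\ell^{-p}$, after enlarging $p$. Adding the contributions of $\Sigma\setminus O$, of the floor under $O$, and of the floor and ceiling over $A\setminus O$, we obtain
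\[
\|u\|_{L^2(\Gamma_\ell)}^2=\|G\|_\Sigma^2+2\|v\|_{L^2(A\setminus O)}^2+o(1).
\]
By \eqref{slow} this tends to $\|g\|_\Sigma^2$.

\emph{Step 5: Cut-off at the rims.} Now $\ell$ is fixed, and $C_\ell$ denotes constants that may depend on it. The field $u$ already vanishes near the side walls. For small $z>0$ put $\Psi=\int_0^z\bar u\,dz'$. Then $\Psi$ is smooth up to the boundary on each side, and it vanishes on both faces of the plate. Together with its gradient it is continuous across $O$. Since $\nabla\cdot\Phi=0$ near the rims, $u=\rot\Psi$ there.

Let $d=((r-r_0)^2+z^2)^{1/2}$ be the distance to the nearest rim, so that $|\Psi|\le C_\ell d$. For small $\eta$ let $\chi_\eta=\chi_*(\log d/\log\eta)$, where $\chi_*$ is smooth, $\chi_*=0$ on $(-\infty,\frac12]$ and $\chi_*=1$ on $[1,\infty)$. Then $\chi_\eta=1$ for $d\le\eta$ and $\chi_\eta=0$ for $d\ge\sqrt\eta$. In between,
\[
d|\nabla\chi_\eta|+d^2|\nabla^2\chi_\eta|\le C_\ell/|\log\eta| .
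\]
If $\sqrt\eta<\delta/4$, then $\rot(\chi_\eta\Psi)\in V(\Omega_\ell)$. Its squared $H^1$ norm on $\Omega$ and on $U_\ell$ is at most
\[
C_\ell\Bigl(\eta+\frac1{|\log\eta|^2}\int_\eta^{\sqrt\eta}\frac{ds}s\Bigr),
\]
which tends to zero with $\eta$. The field $w^\ell=u-\rot(\chi_\eta\Psi)$ vanishes for $d<\eta$. For $\eta=\eta(\ell)$ small enough it satisfies \eqref{test}.
\end{proof}

\subsection{Smoothing the edges (Proof of Proposition~\ref{prop:main})}\label{sec:smoothing}

By Section~\ref{sec:reduction} it suffices to treat the functionals $b_i$ and smooth fields $w_l$. Fix $\ell$ so small that the depth of $\Omega_\ell$ is less than $\eps/2$, that $2C_0\ell^{1/4}\le\theta$, and that the fields $w_l^\ell$ of Lemma~\ref{lem:test} satisfy the estimates in (b).

For small $\eta>0$ we remove solid within distance $\eta$ of the edges. We blunt the sharp rim of the plate at each hole, and we replace each right-angled edge of the side walls by a smooth bulge. This gives a smooth $\eps$-coating $\Omega_{\ell,\eta}\supset\Omega_\ell$. Its wall is connected, because $\Sigma\setminus O$ is connected and each cavity has a hole. For small $\eta$ the fields $w_l^\ell$ vanish near the modified parts. Extended by zero, they belong to $V(\Omega_{\ell,\eta})$ and satisfy (b).

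Suppose that (a) fails for a sequence $\eta\to0$. Then, for some $i$, there are $u_\eta\in V(\Omega_{\ell,\eta})$ with
\[
\|D(u_\eta)\|_{L^2(\Omega_{\ell,\eta})}\le1,\qquad|\langle b_i,u_\eta\rangle|\ge2C_0\ell^{1/4}.
\]
They are bounded in $H^1(\Omega)$ by \eqref{Korn}. They are also bounded in $H^1(U_\ell)$, by Korn's inequality in each cavity and the bound for their traces on $O$. A weak limit $u$ is divergence free and has equal traces on $O$. It is tangent to $\Gamma_\ell$ away from the edges, hence almost everywhere. So $u\in V(\Omega_\ell)$, $\|D(u)\|_{L^2(\Omega_\ell)}\le1$ and $|\langle b_i,u\rangle|\ge2C_0\ell^{1/4}$. This contradicts Lemma~\ref{lem:constraint}. Thus $\Oe=\Omega_{\ell,\eta}$ has both properties when $\eta$ is small. \qed

\section{Derivation of the macroscopic models}\label{sec:macro}

We now prove Theorem~\ref{thm:suff}. If $\alpha=\infty$, then $Q=Q_\infty$, and by Theorem~\ref{thm:nec} every sequence of coatings generates it. So let $\alpha<\infty$ and $Q\ge Q_\alpha$. The idea is to dissipate the excess energy $Q-Q_\alpha$ in rapid oscillations of the free fluid, which the constraints tie to the macroscopic flow.

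\subsection{Choice of the constraints}

Let $(f_k)$ be a dense sequence in $L^2(\Omega)^3$ and $u_k=K_Qf_k$. Define functionals on $V$ by
\[
\Lambda_k(\phi)=(f_k,\phi)-a(u_k,\phi)-\alpha(u_k,\phi)_\Sigma .
\]
By \eqref{macro} they vanish on $V_0$, and
\[
q_{kl}:=\Lambda_k(u_l)=Q(u_k|_\Sigma,u_l|_\Sigma)-\alpha(u_k,u_l)_\Sigma .
\]
For each $j$ the matrix $(q_{kl})_{k,l\le j}$ is symmetric and positive semidefinite. Let $(s_{kl})$ be its symmetric square root.

The fields $\phi\in\E H$ with $\Lambda_k(\phi)=a(u_k,\phi)=0$ for all $k\le j$ form a space of infinite dimension. Take an $a$-orthonormal sequence $(\phi_n)$ in this space. It tends to zero weakly in $V$, and hence strongly in $L^2(\Omega)^3$ and in $L^2(\Sigma)^3$. For $n$ large, the fields $z_k^j=\sum_{l\le j}s_{kl}\phi_{n+l}$ therefore satisfy
\begin{equation}\label{z}
a(z_k^j,z_l^j)=q_{kl},\qquad\|z_k^j\|_{L^2(\Omega)}+\|z_k^j\|_\Sigma\le1/j\qquad(k,l\le j).
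\end{equation}
Put
\[
w_k^j=u_k+z_k^j\in V_\tau,\qquad\langle\lambda_k^j,\phi\rangle=\Lambda_k(\phi)-a(z_k^j,\phi).
\]
The right-hand side of the second formula vanishes on $V_0$, so it is indeed given by some $\lambda_k^j\in H^{-1/2}(\Sigma)^3$. By construction,
\begin{gather}
\langle\lambda_k^j,w_l^j\rangle=q_{kl}-q_{kl}=0\qquad(k,l\le j),\label{orth}\\
(f_k,\phi)=a(w_k^j,\phi)+\alpha(u_k,\phi)_\Sigma+\langle\lambda_k^j,\phi\rangle\qquad(\phi\in V).\label{identity}
\end{gather}
Let $\Omega^{\eps_j}$ be the smooth coating given by Proposition~\ref{prop:main} for the families $(\lambda_k^j)_{k\le j}$ and $(w_k^j)_{k\le j}$, with $\eps=\eps_j$ and $\theta=1/j$.

\subsection{Passage to the limit (Proof of Theorem~\ref{thm:suff})}

Fix $k$ and let $j\to\infty$. Write $w=w_k^j$, and let $v$ be the microscopic solution in $\Omega^{\eps_j}$ with force $f_k$. By \eqref{z} and \eqref{energy}, both $a(w)$ and $\|D(v)\|_{L^2(\Omega^{\eps_j})}$ stay bounded.

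Lemma~\ref{lem:friction} gives $E^{\eps_j}(v)\ge a(v)+\alpha\|v\|_\Sigma^2-o(1)$. Property (a) gives $\langle\lambda_k^j,v\rangle\to0$. Inserting \eqref{identity} with $\phi=v|_\Omega$ and completing the squares, we find
\[
J^{\eps_j}(v)\ge a(v-w)+\alpha\|v-u_k\|_\Sigma^2-a(w)-\alpha\|u_k\|_\Sigma^2-o(1).
\]
On the other hand $v$ minimizes $J^{\eps_j}$. We compare it with the field $\tilde w$ from property (b). Using \eqref{identity} with $\phi=w$, together with \eqref{orth}, we get
\begin{align*}
J^{\eps_j}(v)\le J^{\eps_j}(\tilde w)&\le a(w)+\alpha\|w\|_\Sigma^2-2(f_k,w)+o(1)\\
&=-a(w)-\alpha\|u_k\|_\Sigma^2+\alpha\|z_k^j\|_\Sigma^2+o(1).
\end{align*}
By \eqref{z} the two bounds imply $a(v-w)\to0$. Also by \eqref{z}, $w\rightharpoonup u_k$ in $V$. Hence $K^{\eps_j}f_k\rightharpoonup K_Qf_k$ in $V$ for every $k$. The operators $K^{\eps_j}$ are uniformly bounded and the $f_k$ are dense, so the convergence holds for all $f$. \qed

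\medskip
Corollary~\ref{cor:interval} follows from Theorems~\ref{thm:nec} and~\ref{thm:suff}, Lemma~\ref{lem:dual}, and the compactness of the embedding $V\subset L^2(\Omega)^3$.

\section{Conclusion}

A thin rigid coating with Navier slip has exactly two macroscopic properties that do not depend on its geometry, apart from linearity and symmetry. It is impermeable, and it dissipates at least as much as the uncoated wall. Any derivation of a more specific wall law, and in particular of a local one, must therefore use assumptions on the pores, such as periodicity with a single length scale or a cone condition.

Several questions are not answered here. The coatings of Section~\ref{sec:layers} involve widely separated scales, and we give no rate of convergence in Theorem~\ref{thm:suff}. The construction uses that disjoint connected sets can be interlaced on a surface, so it does not cover two-dimensional flow. Finally, the layer rests on a solid wall. The classification for permeable layers between two fluids remains open.

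\appendix

\section{Korn's inequality and the Bogovski\u{\i} operator}

The first result is the Korn inequality of Kondratiev and Oleinik \cite{KO}, together with the usual Poincar\'e inequality for star-shaped domains.

\begin{lem}\label{lem:star}
Let $P\subset\R^3$ be a domain of diameter $R$ that is star-shaped with respect to a ball $B\subset P$ of radius $cR$. For all $u\in H^1(P)^3$,
\begin{align*}
\|\nabla u\|_{L^2(P)}&\le C\bigl(\|D(u)\|_{L^2(P)}+\|\nabla u\|_{L^2(B)}\bigr),\\
\|u\|_{L^2(P)}&\le C\bigl(R\|\nabla u\|_{L^2(P)}+\|u\|_{L^2(B)}\bigr),
\end{align*}
where $C$ depends only on $c$.
\end{lem}

The second is Bogovski\u{\i}'s theorem, see \cite[Section III.3]{Galdi}.

\begin{lem}\label{lem:bog}
Let $A\subset\R^2$ be a bounded connected Lipschitz domain. There is a linear map $\mathcal B$ from $\{F\in C_c^\infty(A):\int_AF\,dy=0\}$ to $C_c^\infty(A)^2$ such that $\nabla\cdot\mathcal BF=F$ and
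\[
\|\mathcal BF\|_{W^{k+1,p}(A)}\le C_{k,p}\|F\|_{W^{k,p}(A)}\qquad(k\ge0,\ 1<p<\infty).
\]
In particular, taking $p=3$, we have $\|\mathcal BF\|_{C^k}\le C_k\|F\|_{C^k}$.
\end{lem}

\end{document}
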